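\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\hatc}{\hat{\mathbb C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exhaustions with a prescribed limit map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos and Rajala proved that every circle domain $\Omega$ can be exhausted by finitely connected domains whose Koebe uniformizations converge to a conformal map onto a circle domain, and that the limit can be taken to be the identity when $\partial\Omega$ has area zero. We give a short proof of a stronger statement: on an arbitrary domain, every normalized conformal map, and in particular the identity, is the limit of the Koebe uniformizations along some exhaustion.

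The proof uses the Riemann mapping theorem, the Vitali covering theorem, and textbook facts about the Beltrami equation. It needs no modulus estimates, boundary extension, or reflection groups.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{circle domain} we mean a connected open subset of the Riemann sphere $\hatc$ all of whose boundary components are circles or single points. Koebe \cite{Koe08} conjectured that these domains represent all conformal types of domains in $\hatc$. The finitely connected case is due to Koebe \cite{Koe20}, and the countably connected case to He and Schramm \cite{HS93}, with a second proof by Schramm \cite{Sch95}. A proof of the full conjecture was recently announced by OpenAI \cite{Ope26}; it is not used here. We refer to \cite{Nta26} for a survey.

This note concerns the approximation of uniformizing maps from inside the domain, a method studied by Rajala \cite{Raj21} and by Ntalampekos and Rajala \cite{NR25}; see also \cite{KN26}. Call a domain $G$ a \textit{regular subdomain} of a domain $\Omega\subset\hatc$ if $\overline G\subset\Omega$ and $\partial G$ consists of finitely many disjoint Jordan curves. An \textit{exhaustion} of $\Omega$ is a sequence $(\Omega_j)_{j\in\N}$ of regular subdomains with
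$$
\Omega_1\subset\Omega_2\subset\cdots \quad\text{and}\quad \bigcup_{j\in\N}\Omega_j=\Omega .
$$
Let $a_1,a_2,a_3\in\Omega$ be distinct. If a regular subdomain $G$ contains these points, then by Koebe's theorem exactly one conformal map of $G$ onto a circle domain fixes each of them. We call it the \textit{Koebe map} of $G$ and denote it by $f_G$. For an exhaustion with $a_1,a_2,a_3\in\Omega_1$ we write $f_j=f_{\Omega_j}$. Throughout, conformal maps are injective, and distances and convergence refer to the spherical metric $\sigma$.

Rajala \cite[Theorems 1.1 and 1.2]{Raj21} discovered that a limit of the maps $f_j$ need not map $\Omega$ onto a circle domain. Solving a problem of Sullivan, Ntalampekos and Rajala showed that this can be avoided by a suitable choice of the exhaustion, provided that $\Omega$ has a circle domain model at all. We prove their result in the following form.

\begin{theorem}\label{theorem:circle}
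Suppose that $\Omega\subset\hatc$ is conformally equivalent to a circle domain. Then $\Omega$ has an exhaustion whose Koebe maps $f_j$ converge locally uniformly to a conformal map $f$ of $\Omega$ onto a circle domain $D$. If $\Omega$ is itself a circle domain, the exhaustion can be chosen so that $D=\Omega$ and $f$ is the identity.
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{NR25}, where the last assertion is obtained under the additional assumption that $\partial\Omega$ has area zero. The argument in \cite{NR25}, which is the only earlier proof that we know of, constructs exhaustions with uniformly quasiround holes from Voronoi cells and controls the limit map by transboundary modulus. It then identifies the limit by means of an upper gradient inequality, Schottky groups, and a metric characterization of quasiconformality. These intermediate results are of independent interest; we neither use nor reprove them.

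Instead of analyzing the limit map, we prescribe it. The geometry of $\Omega$ then plays no role.

\begin{theorem}\label{theorem:main}
Let $\Omega\subset\hatc$ be any domain, let $a_1,a_2,a_3\in\Omega$ be distinct, and let $f\colon\Omega\to f(\Omega)\subset\hatc$ be any conformal map that fixes these three points. Then $\Omega$ has an exhaustion $(\Omega_j)_{j\in\N}$ with $a_1,a_2,a_3\in\Omega_1$ such that $f_j\to f$ locally uniformly in $\Omega$.
\end{theorem}

To deduce Theorem \ref{theorem:circle}, let $f$ be the identity if $\Omega$ is a circle domain. Otherwise take any conformal map of $\Omega$ onto a circle domain and postcompose it with a M\"obius transformation so that it fixes $a_1,a_2,a_3$.

Theorem \ref{theorem:main} reduces to finding one large regular subdomain whose Koebe map is close to the identity on a given compact set. We do this in three steps.

(1) We choose a diffeomorphism $\phi$ of the sphere that is the identity on a large compact set $K\subset\Omega$ and pushes $\hatc\setminus\Omega$ into finitely many disjoint disks. Thus $\phi$ maps a regular subdomain of $\Omega$ onto a circle domain, although not conformally. This is done in Section \ref{section:diffeomorphism}.

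(2) Keeping $\phi$ fixed, we remove more and more disks from this circle domain, until almost no area is left outside $K$. On the corresponding subdomains of $\Omega$, the map $\phi$ has uniformly bounded dilatation, and it is conformal off a set whose area tends to zero.

(3) We solve a Beltrami equation to remove the remaining dilatation. By (2), the solution is close to the identity. It therefore moves the subdomain only slightly, and the new subdomain still lies in $\Omega$. Steps (2) and (3) are carried out in Section \ref{section:exhaustion}.

The use of the Beltrami equation in Koebe's problem goes back at least to Sibner \cite{Sib68}, who deformed circle domains using reflection-invariant coefficients. Here the circles stay fixed and the source domain is deformed, so no invariance is required. The principle behind (3), that a bounded dilatation supported on a small set can be corrected by a map close to the identity, is standard in quasiconformal surgery; see Bishop \cite{Bis14} for its use in proving a different density theorem.

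In Section \ref{section:examples} we record two examples, which are not needed for the proofs.

\section{Construction of a diffeomorphism}\label{section:diffeomorphism}

We write $\D(0,r)=\{z\in\C:|z|<r\}$ and $\D=\D(0,1)$. All disks are round and have positive radius.

\begin{lemma}\label{lemma:diffeomorphism}
Let $K\subset\hatc$ be a compact connected set with $\infty\in\inter K$, and let $Z$ be a non-empty compact subset of $U=\hatc\setminus K$. Then there are pairwise disjoint closed disks $B_1,\dots,B_m\subset U$ and an orientation-preserving smooth diffeomorphism $\phi$ of $\hatc$ such that $\phi$ is the identity in a neighborhood of $K$ and
\begin{equation}\label{eq:cover}
\phi(Z)\subset\inter B_1\cup\dots\cup\inter B_m .
\end{equation}
\end{lemma}

\begin{proof}
The components of $U$ are bounded domains in $\C$, and they are simply connected because $K$ is connected. They form a disjoint open cover of $Z$. Hence only finitely many of them, say $U_1,\dots,U_m$, meet $Z$, and each set $Z\cap U_i$ is compact.

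Let $\psi_i\colon\D\to U_i$ be a Riemann map, and let $B_i\subset U_i$ be a closed disk centered at $\psi_i(0)$. Choose $0<s<r<1$ so that
$$
Z\cap U_i\subset\psi_i(\D(0,r))\quad\text{and}\quad\psi_i(\D(0,s))\subset\inter B_i\quad\text{for } i=1,\dots,m.
$$
Take a smooth function $\lambda\colon[0,1]\to[0,1]$ with $\lambda'>0$ such that $\lambda(t)=st/r$ for $t\le r$ and $\lambda(t)=t$ for $t$ near $1$. Then $h(te^{i\theta})=\lambda(t)e^{i\theta}$ is an orientation-preserving diffeomorphism of $\D$ that maps $\D(0,r)$ onto $\D(0,s)$ and is the identity outside a compact subset of $\D$.

Set $\phi=\psi_i\circ h\circ\psi_i^{-1}$ in $U_i$, $i=1,\dots,m$, and $\phi(z)=z$ elsewhere. This map is a diffeomorphism of each $U_i$, and it is the identity outside a compact subset of $U_1\cup\dots\cup U_m$. So it is an orientation-preserving diffeomorphism of $\hatc$ that is the identity near $K$. Finally, $\phi(Z\cap U_i)\subset\psi_i(\D(0,s))\subset\inter B_i$.
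\end{proof}

\section{Construction of the exhaustion}\label{section:exhaustion}

Theorem \ref{theorem:main} is invariant under conjugation by M\"obius transformations, so in this section we assume that $(a_1,a_2,a_3)=(0,1,\infty)$. The theorem will follow by repeated application of the next statement.

\begin{proposition}\label{proposition:approximation}
Let $\Omega\subset\hatc$ be a domain, let $E\subset\Omega$ be a compact set containing $0,1,\infty$, and let $\varepsilon>0$. Then $\Omega$ has a regular subdomain $G\supset E$ such that $\sigma(f_G(z),z)<\varepsilon$ for all $z\in E$.
\end{proposition}

\subsection{Classical tools}

We use the Vitali covering theorem in the following form; see \cite[Section 1.5]{EG15}.

\begin{enumerate}[label=(V)]
\item\label{fact:vitali} Every non-empty open set $V\subset\C$ contains a sequence of pairwise disjoint closed disks that cover $V$ up to a set of area zero.
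\end{enumerate}

For a quasiconformal map $w$, let $\mu_w=w_{\bar z}/w_z$ be its Beltrami coefficient; thus $\|\mu_w\|_\infty<1$. By compactness, every orientation-preserving smooth diffeomorphism of $\hatc$ is quasiconformal. We need the existence, uniqueness, and continuity statements for the Beltrami equation; see \cite{AB60}, \cite[Sections 5.3 and 5.5]{AIM09}, or \cite[Sections II.5, IV.5, and V.1]{LV73}.

\begin{enumerate}[label=(B\arabic*)]
\item\label{fact:existence} If $\mu$ is measurable and $\|\mu\|_\infty<1$, then there is a unique quasiconformal homeomorphism $w^\mu$ of $\hatc$ that fixes $0,1,\infty$ and has Beltrami coefficient $\mu$ almost everywhere.
\item\label{fact:uniqueness} If $\phi$ and $w$ are quasiconformal homeomorphisms of $\hatc$ and $\mu_\phi=\mu_w$ almost everywhere in a domain $A$, then $\phi\circ w^{-1}$ is conformal in $w(A)$.
\item\label{fact:continuity} If $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to0$ almost everywhere, then $w^{\mu_n}$ converges to the identity uniformly on $\hatc$.
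\end{enumerate}

\subsection{Proof of Proposition \ref{proposition:approximation}}

If $\Omega=\hatc$, take $G=\hatc$. Assume from now on that $Z=\hatc\setminus\Omega$ is non-empty. Cover $E$ by finitely many open spherical disks whose closures lie in $\Omega$, and join these closures by finitely many paths in $\Omega$. This gives a compact connected set $K\subset\Omega$ with $E\subset\inter K$. Let $U=\hatc\setminus K$, and let $\phi$ and $B_1,\dots,B_m$ be given by Lemma \ref{lemma:diffeomorphism}. These objects stay fixed for the rest of the proof. Note that $\phi(U)=U$.

By \ref{fact:vitali}, the non-empty open set $U\setminus(B_1\cup\dots\cup B_m)$ contains pairwise disjoint closed disks $B_{m+1},B_{m+2},\dots$ that cover almost all of it. For $n\ge m$ let
$$
D_n=\hatc\setminus(B_1\cup\dots\cup B_n)\quad\text{and}\quad A_n=\phi^{-1}(D_n).
$$
Each $D_n$ is a circle domain that contains $K$ and is bounded by $n$ disjoint circles. By \eqref{eq:cover}, $\overline{D_m}$ does not meet $\phi(Z)$. Therefore
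\begin{equation}\label{eq:inclusions}
K\subset A_n\subset\overline{A_m}\subset\Omega\quad\text{for all } n\ge m.
\end{equation}
The sets $A_n$ decrease to $K\cup N$, where $N=\phi^{-1}\big(U\setminus\bigcup_{i=1}^\infty B_i\big)$. Since $\phi$ is a diffeomorphism, $N$ has area zero.

Using \ref{fact:existence}, define
$$
\mu_n=\mu_\phi\,\chi_{A_n},\qquad w_n=w^{\mu_n},\qquad G_n=w_n(A_n),\qquad F_n=\phi\circ w_n^{-1}.
$$
Then $F_n$ is a homeomorphism of $\hatc$ that fixes $0,1,\infty$ and maps $G_n$ onto $D_n$. In particular, $G_n$ is a domain bounded by $n$ disjoint Jordan curves. By \ref{fact:uniqueness}, $F_n$ is conformal in $G_n$.

We have $\|\mu_n\|_\infty\le\|\mu_\phi\|_\infty<1$. Moreover, $\mu_\phi=0$ on $K$, so $\mu_n\to0$ at every point outside $N$. By \ref{fact:continuity},
$$
\delta_n\coloneqq\sup_{z\in\hatc}\sigma(w_n(z),z)=\sup_{z\in\hatc}\sigma(w_n^{-1}(z),z)\to0\quad\text{as } n\to\infty .
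$$
The number $\dist(\overline{A_m},Z)$ is positive by \eqref{eq:inclusions}, and $\dist(E,U)$ is positive because $E\subset\inter K$. Neither depends on $n$, so we can fix $n\ge m$ with
$$
\delta_n<\min\{\dist(\overline{A_m},Z),\ \dist(E,U),\ \varepsilon\}.
$$

We check that $G=G_n$ is as required. By the first bound on $\delta_n$,
$$
\overline G\subset w_n(\overline{A_m})\subset\Omega,
$$
so $G$ is a regular subdomain of $\Omega$. By the second bound, $w_n^{-1}(E)\subset K\subset A_n$, so $E\subset G$. Since $F_n$ fixes $0,1,\infty\in G$ and maps $G$ conformally onto a circle domain, we have $f_G=F_n|_G$. Finally, let $z\in E$. Then $w_n^{-1}(z)$ lies in $K$, where $\phi$ is the identity, and hence
$$
\sigma(f_G(z),z)=\sigma(w_n^{-1}(z),z)\le\delta_n<\varepsilon .
$$
This proves the proposition.\qed

\subsection{Proof of Theorem \ref{theorem:main}}

The domain $\Omega'=f(\Omega)$ contains $0,1,\infty$. Choose compact sets $E_1\subset E_2\subset\dots\subset\Omega'$ that contain these points and whose interiors cover $\Omega'$. Set $\Omega_0'=\emptyset$. For $j=1,2,\dots$, apply Proposition \ref{proposition:approximation} in $\Omega'$ with $E=E_j\cup\overline{\Omega_{j-1}'}$ and $\varepsilon=1/j$, and call the resulting regular subdomain $\Omega_j'$. Then $(\Omega_j')_{j\in\N}$ is an exhaustion of $\Omega'$, and its Koebe maps $g_j$ converge to the identity locally uniformly in $\Omega'$.

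Since $f\colon\Omega\to\Omega'$ is a homeomorphism and $\overline{\Omega_j'}$ is a compact subset of $\Omega'$, the domains $\Omega_j=f^{-1}(\Omega_j')$ are regular subdomains of $\Omega$. They form an exhaustion of $\Omega$ and contain $0,1,\infty$. The map $g_j\circ f$ fixes these points and takes $\Omega_j$ conformally onto a circle domain. Hence $f_j=g_j\circ f$, and so $f_j\to f$ locally uniformly in $\Omega$.\qed

\begin{remark}
In \cite{NR25} the normalization points are chosen after the exhaustion. This makes no difference for Theorem \ref{theorem:circle}. Indeed, suppose that $f_j\to f$, and let $b_1,b_2,b_3\in\Omega_1$ be distinct. The Koebe maps normalized at these points are $T_j\circ f_j$, where $T_j$ is the M\"obius transformation with $T_j(f_j(b_k))=b_k$, $k=1,2,3$. They converge to $T\circ f$, where $T$ is the M\"obius transformation with $T(f(b_k))=b_k$. If $f(\Omega)$ is a circle domain, then so is $T(f(\Omega))$, and if $f$ is the identity, then so is $T$.
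\end{remark}

\section{Limit maps with non-circular images}\label{section:examples}

Theorem \ref{theorem:main} also gives simple examples for the two negative results of Rajala mentioned in the introduction.

First, let $\Omega=\hatc\setminus\overline{\D}$ and $f(z)=T(z+1/z)$, where the M\"obius transformation $T$ is chosen so that $f$ fixes three given points of $\Omega$. The complement of $f(\Omega)$ is an arc, so $f(\Omega)$ is not a circle domain. Nevertheless, $f$ is the limit of the Koebe maps along some exhaustion of $\Omega$. Thus the phenomenon of \cite[Theorem 1.1]{Raj21} occurs even for a simply connected circle domain. By \cite[Theorem 3.1]{NR25}, such an exhaustion cannot be quasiround in the sense of that paper, so quasiroundness cannot be added to the conclusion of Theorem \ref{theorem:main}.

Second, let $C\subset\mathbb R$ be a Cantor set, let $\Omega=\hatc\setminus(C\times[0,1])$, and let $f$ be the identity. We obtain an exhaustion whose limit map has an image with uncountably many non-degenerate complementary components, as in \cite[Theorem 1.2]{Raj21}.

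\begin{thebibliography}{AIM09}

\bibitem[AB60]{AB60}
L.~Ahlfors and L.~Bers, \textit{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem[AIM09]{AIM09}
K.~Astala, T.~Iwaniec, and G.~Martin, \textit{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Mathematical Series, vol.~48, Princeton University Press, Princeton, NJ, 2009.

\bibitem[Bis14]{Bis14}
C.~J.~Bishop, \textit{True trees are dense}, Invent. Math. \textbf{197} (2014), 433--452.

\bibitem[EG15]{EG15}
L.~C.~Evans and R.~F.~Gariepy, \textit{Measure theory and fine properties of functions}, revised ed., CRC Press, Boca Raton, FL, 2015.

\bibitem[HS93]{HS93}
Z.-X.~He and O.~Schramm, \textit{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. (2) \textbf{137} (1993), 369--406.

\bibitem[KN26]{KN26}
C.~Karafyllia and D.~Ntalampekos, \textit{Koebe uniformization, John domains, and transboundary modulus}, preprint (2026), arXiv:2609.31216.

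\bibitem[Koe08]{Koe08}
P.~Koebe, \textit{\"Uber die Uniformisierung beliebiger analytischer Kurven (Dritte Mitteilung)}, Nachr. Ges. Wiss. G\"ottingen (1908), 337--358.

\bibitem[Koe20]{Koe20}
P.~Koebe, \textit{Abhandlungen zur Theorie der konformen Abbildung. VI}, Math. Z. \textbf{7} (1920), 235--301.

\bibitem[LV73]{LV73}
O.~Lehto and K.~I.~Virtanen, \textit{Quasiconformal mappings in the plane}, 2nd ed., Springer, New York--Heidelberg, 1973.

\bibitem[Nta26]{Nta26}
D.~Ntalampekos, \textit{Uniformization problems in the plane: A survey}, preprint (2026), arXiv:2603.15098.

\bibitem[NR25]{NR25}
D.~Ntalampekos and K.~Rajala, \textit{Exhaustions of circle domains}, Int. Math. Res. Not. IMRN (2025), no.~19, Paper No.~rnaf296; arXiv:2312.06840.

\bibitem[Ope26]{Ope26}
OpenAI, \textit{Koebe's circle-domain conjecture}, preprint (2026), available at \url{https://github.com/openai/math}.

\bibitem[Raj21]{Raj21}
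K.~Rajala, \textit{Uniformization of planar domains by exhaustion}, arXiv:2111.00845 (2021).

\bibitem[Sch95]{Sch95}
O.~Schramm, \textit{Transboundary extremal length}, J. Anal. Math. \textbf{66} (1995), 307--329.

\bibitem[Sib68]{Sib68}
R.~J.~Sibner, \textit{Remarks on the Koebe Kreisnormierungsproblem}, Comment. Math. Helv. \textbf{43} (1968), 289--295.

\end{thebibliography}

\end{document}
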